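# A short proof of the Medina–Quilis theorem on nearest point maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Medina and Quilis proved that every infinite-dimensional separable Banach space has a locally uniformly convex renorming, arbitrarily close to the given norm, for which no nearest point map onto a non-singleton compact convex set is uniformly continuous. We give a short elementary proof in which the norm is defined by a formula. The proof also shows that the modulus of continuity of each such map is identically equal to the diameter of the set.

## 1. Introduction

All spaces are real. A norm $N$ is *locally uniformly convex* (LUR) if $N(x)=N(y_j)=1$ and $N(x+y_j)\to2$ imply $y_j\to x$.

An LUR norm is strictly convex. So if $K$ is nonempty, compact and convex, every $x$ has a unique $N$-nearest point $P_Kx\in K$. The map $P_K$ is continuous: if $x_j\to x$, every cluster point of $(P_Kx_j)$ in the compact set $K$ is a nearest point to $x$, and hence equals $P_Kx$. Its modulus of continuity on a set $U$ is
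$$
\omega_{K,U}(s)=\sup\{N(P_Kx-P_Ky):\ x,y\in U,\ N(x-y)\le s\}.
$$
Trivially $\omega_{K,U}(s)\le\operatorname{diam}_NK$.

### Known results

Hájek and Medina [HM, Proposition 6.7] showed that $P_K$ is uniformly continuous on bounded sets if the norm is uniformly rotund in every direction of the closed span of $K$.

Given a nontrivial finite-dimensional compact convex set $K\subset\ell_2$, Medina [M, Theorem 3.1] constructed a strictly convex renorming for which $P_K$ is not uniformly continuous on any neighbourhood of a certain point of $K$.

Medina and Quilis [MQ, Theorem A] then proved that every infinite-dimensional separable Banach space is $(1+\varepsilon)$-isomorphic to an LUR space in which $P_K$ fails to be uniformly continuous for *every* non-singleton compact convex $K$. They note that the failure occurs on a bounded set. Theirs is the only proof I know of.

### The result

**Theorem.** *Let $(X,\|\cdot\|)$ be an infinite-dimensional separable Banach space and let $\varepsilon>0$. There is an LUR norm $N$ on $X$, with $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$, such that for every compact convex $K\subset X$ with more than one point, $P_K$ is continuous but not uniformly continuous. More precisely:*

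1. *there is a bounded set $U$ such that $\omega_{K,U}(s)=\operatorname{diam}_NK$ for every $s>0$;*
2. *$P_K$ is not uniformly continuous on any neighbourhood of any point of $K$.*

Either conclusion gives the full theorem of [MQ]. The exact modulus in (1) and the local statement (2) are additions, but the main contribution is the simpler proof.

### What is borrowed and what is new

Taking a supremum of countably many norms, each active in its own slice, is the method of [Q], [HQ] and [MQ]. Test points of the form $e\pm th$ appear in [M] and [MQ]. The functionals $\psi_n^\pm$ below are analogues of the separating functionals in [MQ]. There are three simplifications.

* In [MQ] the basic unit ball is a convex hull. Most of the computation goes into showing that certain tilted hyperplanes separate points from it. Here the tilted functionals *define* the norm, through the seminorms $|f_n|+\delta|g_n|$, so no separation estimates are needed.
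* One sequence $(g_n)$ of unit functionals replaces the coordinated choice of directions, scales and approximation errors. The point is that a unit functional can be weak\* close to any prescribed small functional. Since $g_n$ is small on $K$, a small movement of $x$ reverses the sign of $g_n(x-k)$ for $k\in K$. This sends the nearest point from one end of $K$ to the other.
* The almost biorthogonal system quoted in [MQ] is derived in [HQ] from the Josefson–Nissenzweig and Bishop–Phelps–Bollobás theorems. A weaker system suffices here, and we construct it directly.

### Standard facts

For a seminorm $p$ put
$$
Q_p(x,y)=2p(x)^2+2p(y)^2-p(x+y)^2\ \ge\ (p(x)-p(y))^2\ \ge\ 0 .
$$
Beyond basic functional analysis we use two classical facts [DGZ, Chapter II], both also used in [MQ].

* A norm $p$ is LUR if and only if $Q_p(x,y_j)\to0$ always implies $y_j\to x$.
* (Kadets) Every separable Banach space has an equivalent LUR norm $|\cdot|$.

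It follows that $(\|\cdot\|^2+\eta|\cdot|^2)^{1/2}$ is LUR for every $\eta>0$. Taking $\eta$ small, **we may assume that $\|\cdot\|$ is LUR**. Balls $B_X,B_{X^*}$ and norms of functionals refer to $\|\cdot\|$. Fix $0<\delta\le1/8$.

## 2. The norm

**Lemma 1.** *There are vectors $e_n\in B_X$ and norm-one functionals $f_n,g_n$ $(n\ge1)$ such that:*

* (a) *$f_n(e_n)=1-4\delta$, $\ g_n(e_n)=0$, and $|f_m(e_n)|\le1-7\delta$ for $m\ne n$;*
* (b) *$f_n\to0$ in the weak\* topology;*
* (c) *every element of $\frac13B_{X^*}$ is the weak\* limit of a subsequence of $(g_n)$.*

*Proof.* Let $(d_j)$ be dense in $X$. Inductively choose a unit vector $u_j$ at distance $1$ from the finite-dimensional space $E_j=\operatorname{span}\{d_i,u_i:i<j\}$. By Hahn–Banach there is a norm-one functional $\phi_j$ that vanishes on $E_j$ and has $\phi_j(u_j)=1$. By density, $\phi_j\to0$ weak\*.

Inductively choose indices $i_1<j_1<i_2<j_2<\cdots$ such that, with $f_n=\phi_{j_n}$,
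$$
|f_m(u_{j_n}-u_{i_n})|\le\tfrac14\qquad(m<n).
$$
This is possible because the bounded sequence $(f_1(u_i),\dots,f_{n-1}(u_i))_i$ in $\mathbb R^{n-1}$ has a convergent subsequence. Then (b) holds. Put
$$
e_n=(1-4\delta)u_{j_n}-4\delta u_{i_n}=(1-8\delta)u_{j_n}+4\delta(u_{j_n}-u_{i_n}).
$$
The first expression gives $\|e_n\|\le1$, $f_n(e_n)=1-4\delta\ge\frac12$, and $f_m(e_n)=0$ for $m>n$. The second gives $|f_m(e_n)|\le1-7\delta$ for $m<n$.

The ball $\frac13B_{X^*}$ is weak\* compact and metrizable. Let $(\gamma_n)$ list each element of a countable weak\* dense subset of it infinitely often, and put
$$
g_n=\gamma_n-\frac{\gamma_n(e_n)}{f_n(e_n)}\,f_n+\beta_nf_{n+1}.
$$
The first two terms together have norm at most $\frac13+\frac23=1$. So the intermediate value theorem gives $\beta_n\in[0,2]$ with $\|g_n\|=1$. We have $g_n(e_n)=0$, which completes (a). Finally, $g_n-\gamma_n\to0$ weak\* by (b), which gives (c). ∎

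Set $p_0=0$ and $c_0=1-5\delta$. For $n\ge1$ set
$$
p_n(x)=|f_n(x)|+\delta|g_n(x)|,\qquad c_n=\delta/n .
$$
Define
$$
q_n(x)=\sqrt{p_n(x)^2+c_n^2\|x\|^2},\qquad N(x)=\sup_{n\ge0}q_n(x).
$$
Each $q_n$ is a norm, and
$$
p_n\le q_n\le p_n+c_n\|\cdot\|,\qquad (1-5\delta)\|\cdot\|\le N\le(1+2\delta)\|\cdot\|. \tag{2.1}
$$

**Lemma 2.** *The norm $N$ is LUR. Moreover, $N(z)=q_n(z)$ whenever $n\ge1$ and $\|z-e_n\|\le\delta/4$.*

*Proof.* Let $N(x)=N(y_j)=1$ and $N(x+y_j)\to2$. Choose $n_j$ with $q_{n_j}(x+y_j)\to2$. Since $q_{n_j}(x)\le1$ and $q_{n_j}(y_j)\le1$, this forces $q_{n_j}(x)\to1$. But (b) and (2.1) give
$$
\limsup_n q_n(x)\le\delta\|x\|<(1-5\delta)\|x\|\le1 .
$$
So $(n_j)$ is bounded, and $\inf_jc_{n_j}>0$. Now
$$
0\le c_{n_j}^2\,Q_{\|\cdot\|}(x,y_j)\le Q_{q_{n_j}}(x,y_j)\le4-q_{n_j}(x+y_j)^2\to0 .
$$
As $\|\cdot\|$ is LUR, $y_j\to x$.

For the second assertion, (a) and (2.1) give $q_n(e_n)\ge1-4\delta$, and $q_m(e_n)\le1-5\delta$ for all $m\ge0$ with $m\ne n$. All these norms are $2$-Lipschitz with respect to $\|\cdot\|$. Hence $q_m(z)\le1-\frac92\delta\le q_n(z)$ when $\|z-e_n\|\le\delta/4$. ∎

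## 3. The nearest point maps

**Proposition 3.** *Let $K$ be compact and convex, let $a,b\in K$ be distinct, and let $U=\{x:\|x-a\|\le8\|a-b\|/\delta\}$. Then $\omega_{K,U}(s)\ge N(a-b)$ for every $s>0$.*

*Proof.* The statement is invariant under translations and dilations. So we may assume that $a=v$ and $b=-v$, where $\|v\|=\delta/8$. Then $U=v+2B_X$. Write $P=P_K$.

By Hahn–Banach choose $g\in X^*$ with $|g|\le N$ and $g(v)=N(v)$. By (2.1), $\|g\|\le2$ and $g(v)<1$. Fix $0<t\le\delta/16$. By (c), we may let $n\to\infty$ along a subsequence on which $g_n\to tg$ weak\*. Put
$$
\psi_n^\pm=f_n\pm\delta g_n .
$$
Then $\psi_n^\pm\le p_n\le N$. Also $\psi_n^\pm\to\pm\delta tg$ pointwise. Since the $\psi_n^\pm$ are bounded in norm, this convergence is uniform on the compact set $K$.

Choose $h_n$ with $\|h_n\|\le2$ and $g_n(h_n)=1$, and put
$$
x_n^\pm=e_n\pm th_n\in U,\qquad z_n^\pm=x_n^\pm\mp v=e_n\pm(th_n-v).
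$$
We have $\|z_n^\pm-e_n\|\le\delta/4$, so $f_n(z_n^\pm)>0$. Also
$$
\pm g_n(z_n^\pm)=t-g_n(v)\to t\,(1-g(v))>0 .
$$
Thus $p_n(z_n^\pm)=\psi_n^\pm(z_n^\pm)$ for large $n$. Lemma 2 and (2.1) then give
$$
N(z_n^\pm)=q_n(z_n^\pm)\le\psi_n^\pm(z_n^\pm)+\tfrac1n .
$$
Compare the nearest point $Px_n^\pm$ with the competitor $\pm v\in K$:
$$
\psi_n^\pm(x_n^\pm-Px_n^\pm)\le N(x_n^\pm-Px_n^\pm)\le N(x_n^\pm\mp v)\le\psi_n^\pm(x_n^\pm\mp v)+\tfrac1n .
$$
The terms $\psi_n^\pm(x_n^\pm)$ cancel, leaving
$$
\psi_n^\pm(Px_n^\pm)\ge\psi_n^\pm(\pm v)-\tfrac1n .
$$
Use the uniform convergence on $K$ and divide by the fixed number $\delta t$. This gives
$$
g(Px_n^+)\ge g(v)-o(1),\qquad -g(Px_n^-)\ge g(v)-o(1).
$$
Adding these inequalities,
$$
N(Px_n^+-Px_n^-)\ge g(Px_n^+-Px_n^-)\ge 2g(v)-o(1)=N(a-b)-o(1).
$$
On the other hand, $N(x_n^+-x_n^-)=2tN(h_n)\le8t$. Hence $\omega_{K,U}(8t)\ge N(a-b)$. Since $t$ can be arbitrarily small and $\omega_{K,U}$ is nondecreasing, the proposition follows. ∎

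**Proof of the Theorem.** By Lemma 2, $N$ is LUR, so every $P_K$ is continuous.

For (1), apply Proposition 3 to points $a,b\in K$ with $N(a-b)=\operatorname{diam}_NK$. These exist by compactness.

For (2), fix $a\in K$ and a neighbourhood $V$ of $a$. By convexity there is $b\in K\setminus\{a\}$ so close to $a$ that the ball $U$ of Proposition 3 lies in $V$. Then $\omega_{K,V}(s)\ge N(a-b)>0$ for every $s>0$.

Finally, take $\delta$ so small that $(1+2\delta)/(1-5\delta)\le1+\varepsilon$, and replace $N$ by $N/(1-5\delta)$. This preserves all the properties just proved, and (2.1) gives $\|\cdot\|\le N\le(1+\varepsilon)\|\cdot\|$. ∎

**Remark.** If $K$ lies in the closed unit ball of $N$, then by strict convexity it meets the open ball. So (2) shows that $P_K$ is not uniformly continuous on the unit ball, which recovers the closing remark of [MQ].
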